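\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{The largest Banach spaces with no uncountable equilateral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
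A set in a Banach space is equilateral if all its nonzero distances coincide.
We prove in {\sf ZFC} that there is a Banach space of density $2^\cc$, where $\cc$ is
the continuum, with no uncountable equilateral set. No bigger density is possible.
The example is an almost isometric renorming of $c_0(2^\cc)$. We also prove that
a Banach space of density bigger than $\cc$ has an infinite equilateral set if it is
strictly convex, or is weakly compactly generated, or contains $\ell_1(\cc^+)$.
In particular, $\ell_1(\kappa)$ has a renorming with no infinite equilateral set
exactly when $\kappa\leq\cc$.
\end{abstract}

\maketitle

\section{Introduction}

Given $r>0$, a set in a Banach space $\X$ is $r$-equilateral if any two of its
points lie at distance exactly $r$. It is equilateral if this happens for some $r$.
We write $\cc$ for $2^\omega$.

Infinite equilateral sets exist in all spaces containing $c_0$ (Mercourakis and
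Vassiliadis, \cite{mv}) and in all infinite dimensional uniformly smooth spaces
(Freeman, Odell, Sari and Schlumprecht, \cite{foss}). Terenzi found a renorming
of $\ell_1$ which has none. He also noted that, by the Erd\H{o}s--Rado theorem, every
space of density bigger than $2^\cc$ has an uncountable equilateral set (\cite{terenzi}).

Nonseparable spaces with no uncountable equilateral set were first obtained
consistently, by Koszmider in \cite{ck}. Absolute examples of density $\cc$ are due
to Koszmider (\cite{concentrate}) and to Koszmider and Wark (\cite{kw}). The spaces
of \cite{kw} are strictly convex renormings of $\ell_1([0,1])$ in which every
equilateral set is finite. Later examples include a renorming of $\ell_2(\omega_1)$
obtained from a nonmeager set of reals of size $\omega_1$ (Koszmider and Ryduchowski,
\cite{kr}) and spaces generated by Suslin trees (Borodulin-Nadzieja, Marsy and
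Ryduchowski, \cite{bmr}). See \cite{ramsey} for a broader picture.

All the examples known to us have density at most $\cc$. It is asked in \cite{kw}
whether, even consistently, a space of density in the interval $(\cc,2^\cc]$ can
fail to have uncountable, or infinite, equilateral sets, and whether it can be a
renorming of $\ell_1(\kappa)$. Our main result shows that for uncountable sets
the whole interval is attained, with no additional axioms.

\begin{theorem}\label{main}
Suppose that $\kappa\leq 2^\cc$ is an infinite cardinal and $\varepsilon>0$.
Then there is a norm $\|\ \|$ on $c_0(\kappa)$ such that
$\|x\|\leq\|x\|_\infty\leq(1+\varepsilon)\|x\|$ for every $x$, and
$(c_0(\kappa),\|\ \|)$ has no uncountable equilateral set.
\end{theorem}

Together with Terenzi's bound this gives:

\begin{corollary}\label{exact}
An infinite cardinal $\kappa$ is the density of a Banach space with no uncountable
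equilateral set if and only if $\kappa\leq 2^\cc$.
\end{corollary}

Theorem \ref{main} is new already for $\kappa=\omega_1$. It answers Question 27(5)
of \cite{kr}, which asks for such a renorming of $c_0(\omega_1)$. Since $c_0(\kappa)$
is Hilbert generated, it also answers all cases of Question 27(2) there except the
reflexive one.

We identify $\kappa$ with a subset of $\{0,1\}^\cc$ and put
$$\|x\|=\sup\Big\{\frac{1}{W(S)}\sum_{\alpha\in S}|x(\alpha)| :
 S\subseteq\kappa \hbox{ is finite and nonempty}\Big\}.\leqno(\diamond)$$
The weight $W(S)$ is a strictly concave function of $|S|$ plus a much smaller term
which records where the elements of $S$ split. That term comes from the classical
colouring by first differences, which shows that the Erd\H{o}s--Rado theorem is sharp.
The concavity forces the distance between two similar vectors to be computed on
corresponding coordinates of both, so the colouring cannot be bypassed.
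Norms given by families of finite sets were used in this context in \cite{kr,bmr}.
Weights are needed here, because under Martin's axiom for $\omega_1$ all the
nonseparable unweighted spaces of \cite{bmr} have uncountable equilateral sets.

Theorem \ref{main} is proved in Section 3. In Section 4 we turn to infinite
equilateral sets. For them Terenzi's bound drops from $2^\cc$ to $\cc$ in
several wide classes of spaces.

\begin{theorem}\label{infinite}
Suppose that $\X$ is a Banach space of density bigger than $\cc$ and that one of
the following holds:
\begin{enumerate}
\item the unit sphere of $\X$ contains no infinite dimensional convex set
(for example, $\X$ is strictly convex);
\item $\X$ has Corson's property {\rm(C)} (for example, $\X$ is reflexive or weakly
compactly generated);
\item $\X$ contains an isomorphic copy of $\ell_1(\cc^+)$.
\end{enumerate}
Then $\X$ has an infinite equilateral set.
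\end{theorem}

So the density of the examples of \cite{kw} is optimal in two senses:

\begin{corollary}\label{sharp}
The following are equivalent for an infinite cardinal $\kappa$:
\begin{enumerate}[\rm(a)]
\item $\kappa\leq\cc$;
\item some renorming of $\ell_1(\kappa)$ has no infinite equilateral set;
\item some strictly convex Banach space of density $\kappa$ has no infinite equilateral set.
\end{enumerate}
\end{corollary}

Here (a) implies (b) and (c) by passing to subspaces of the spaces of \cite{kw},
and the converses follow from Theorem \ref{infinite}.

Two parts of the question of \cite{kw} are not settled here. We do not know if
Theorem \ref{infinite} holds with none of the hypotheses (1)--(3)
(see Remark \ref{remaining}). We also do not know if $\ell_1(\kappa)$ can replace
$c_0(\kappa)$ in Theorem \ref{main} when $\kappa>\cc$.

\section{Preliminaries and notation}

Banach spaces are real, and $B_\X$ is the closed unit ball of $\X$. A Banach space has
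property (C) if every family of its closed convex subsets with the countable
intersection property has nonempty intersection (\cite{corson}). Weakly Lindel\"of
spaces have this property, and so do weakly compactly generated spaces
(see \cite{fabian}).

We use Ramsey's theorem and the $\Delta$-system lemma for uncountable families of
finite sets (see \cite{jech}). The upper bound in Corollary \ref{exact} is the relation
$(2^\cc)^+\rightarrow(\cc^+)^2_\cc$ applied to the distance function. We also use
Schauder's fixed point theorem and the following two results.
\begin{itemize}
\item (Poincar\'e--Miranda) Let $g_0,\dots,g_{n-1}:[0,1]^n\rightarrow\R$ be
continuous, with $g_k(t)<0$ if $t_k=0$ and $g_k(t)>0$ if $t_k=1$. Then these functions
have a common zero.
\item (Ekeland, \cite{ekeland}) Let $f\geq0$ be continuous on a Banach space, let $u$
be a point of the space and let $a>0$. Then there is $e$ such that
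$a\|e-u\|\leq f(u)$ and $f(e+d)\geq f(e)-a\|d\|$ for every $d$.
\end{itemize}

For distinct $\alpha,\beta\in\{0,1\}^\cc$ let $\Delta(\alpha,\beta)$ be the least
ordinal at which they differ. Fix an injection $\varphi:\cc\rightarrow(0,1)$ whose
range is linearly independent over $\Q$, and put
$c(\alpha,\beta)=\varphi(\Delta(\alpha,\beta))$. For disjoint finite
$S,T\subseteq\{0,1\}^\cc$ let
$$c(S)=\sum_{\{\alpha,\beta\}\in[S]^2}c(\alpha,\beta),\qquad
c(S,T)=\sum_{\alpha\in S,\ \beta\in T}c(\alpha,\beta).$$
Thus $c(S\cup T)=c(S)+c(T)+c(S,T)$. We need two properties of this colouring.

\begin{lemma}\label{rectangle}
Suppose that $A,B\subseteq\omega_1$ are uncountable, that
$\alpha_\xi\in\{0,1\}^\cc$ for $\xi\in A$ are distinct, and that
$\beta_\eta\in\{0,1\}^\cc$ for $\eta\in B$ satisfy $\alpha_\xi\neq\beta_\eta$ whenever
$\xi<\eta$. Then there are uncountable $A'\subseteq A$ and $B'\subseteq B$ such that,
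on $\{(\xi,\eta)\in A'\times B':\xi<\eta\}$, the value $\Delta(\alpha_\xi,\beta_\eta)$
depends only on $\xi$ or depends only on $\eta$.
\end{lemma}
\begin{proof}
Call a $0$-$1$ sequence of length at most $\cc$ heavy if uncountably many
$\alpha_\xi$ extend it. Suppose first that there is a heavy $s$ which uncountably many
$\beta_\eta$ do not extend. Let $A'$ and $B'$ be the corresponding sets of indices.
Then $\Delta(\alpha_\xi,\beta_\eta)$ is the first place where $\beta_\eta$ differs
from $s$, so it depends only on $\eta$.

Otherwise every heavy sequence is extended by all but countably many $\beta_\eta$.
So the heavy sequences form a chain. Let $b$ be its union. Then $b$ is not heavy.
Indeed, a heavy sequence has length less than $\cc$, since the $\alpha_\xi$ are
distinct, and so one of its two immediate extensions is heavy.

Hence for all but countably many $\xi\in A$ there is a first place $d(\xi)$ where
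$\alpha_\xi$ differs from $b$. The sequence $b|(d(\xi)+1)$ is heavy, so
$\Delta(\alpha_\xi,\beta_\eta)=d(\xi)$ for all but countably many $\eta\in B$.
Now choose the elements of $A'$ and $B'$ alternately and in increasing order, so that
each new element of $B'$ avoids the exceptional sets of the earlier elements of $A'$.
\end{proof}

\begin{lemma}\label{additive}
Suppose that $k\geq1$ and $G_n$, for $n\in\N$, are pairwise disjoint $k$-element
subsets of $\{0,1\}^\cc$. Then there are no reals $\lambda_n$ such that
$c(G_m,G_n)=\lambda_m+\lambda_n$ for all $m\neq n$.
\end{lemma}
\begin{proof}
Suppose that there are. For distinct $m,n,p,q$ we then have
$$c(G_m,G_n)+c(G_p,G_q)=c(G_m,G_q)+c(G_p,G_n).$$
By the linear independence, each ordinal occurs as $\Delta(\alpha,\beta)$ equally many
times on the two sides. For $t\leq\cc$ define $\mu_n^t\in\ell_2(\{0,1\}^t)$ by
$\mu_n^t(s)=|\{\alpha\in G_n:\alpha|t=s\}|$. The inner product
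$\langle\mu_m^t,\mu_n^t\rangle$ counts the pairs in $G_m\times G_n$ with
$\Delta\geq t$. Therefore
\begin{equation}\label{orth}
\langle\mu^t_m-\mu^t_p,\ \mu^t_n-\mu^t_q\rangle=0
\quad\hbox{for all $t\leq\cc$ and all distinct $m,n,p,q$.}
\end{equation}

Let $L=(k+1)^k$. Call $t$ settled if $(\mu_n^t)_{n\in\N}$ is constant outside a set of
at most $L$ indices, and in this case let $E_t$ be the smallest such set. The ordinal
$0$ is settled and $\cc$ is not. Let $t$ be the least ordinal which is not settled.
The sets $E_s$ increase with $s<t$, so their union $E$ has at most $L$ elements.

If $t$ were a limit ordinal, then for $m,n\notin E$ the equalities $\mu_m^s=\mu_n^s$
for all $s<t$ would give $\mu_m^t=\mu_n^t$, because $G_m\cup G_n$ is finite.
Then $t$ would be settled. So $t$ is a successor, and $(\mu_n^t)_{n\notin E}$ takes only
finitely many values. Let $\mu$ be a value taken infinitely often.

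More than $L$ indices $n$ satisfy $\mu_n^t\neq\mu$. So for two of them, say $m$ and $n$,
the functions $\mu_m^t$ and $\mu_n^t$ agree on the support of $\mu$. They do not agree
there with $\mu$, because all three are nonnegative and have sum $k$. It follows that
$\langle\mu_m^t-\mu,\mu_n^t-\mu\rangle>0$. This contradicts (\ref{orth}) for any
distinct $p,q$ with $\mu_p^t=\mu_q^t=\mu$.
\end{proof}

Now we define the norm. Fix $\varepsilon>0$ and an infinite
$\Gamma\subseteq\{0,1\}^\cc$. For $k\geq1$ and a $k$-element set $S\subseteq\Gamma$ put
$$w_k=k+\varepsilon(1-2^{-k}),\qquad \theta_k=\varepsilon2^{-k-3}k^{-2},\qquad
W(S)=w_k+\theta_k\,c(S),$$
and put $W(\emptyset)=0$. We have $0\leq\theta_kc(S)\leq\varepsilon2^{-k-4}$.
Hence $k\leq W(S)\leq k+\varepsilon$, and for $\alpha\in S$
\begin{equation}\label{increment}
1+\tfrac78\varepsilon2^{-k}\ \leq\ W(S)-W(S\setminus\{\alpha\})\ \leq\
1+\tfrac98\varepsilon2^{-k}.
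\end{equation}
So $(\diamond)$, with $\Gamma$ in place of $\kappa$, defines a norm on $c_0(\Gamma)$
satisfying $\|x\|\leq\|x\|_\infty\leq(1+\varepsilon)\|x\|$.

\begin{lemma}\label{norming}
If $x\in c_0(\Gamma)$ and $\|x\|=1$, then there is a nonempty finite
$S\subseteq\Gamma$ such that
\begin{enumerate}
\item $\sum_{\alpha\in S}|x(\alpha)|=W(S)$;
\item $|x(\alpha)|>1$ for every $\alpha\in S$;
\item $|x(\alpha)|-|x(\beta)|>\varepsilon2^{-|S|-2}$ for every $\alpha\in S$ and
$\beta\in\Gamma\setminus S$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $x\in c_0(\Gamma)$, there is $k_0$ such that the quotient in $(\diamond)$ is at most
$1/2$ whenever $|S|>k_0$. If $|S|\leq k_0$ and $|x(\beta)|\leq1/2$ for some
$\beta\in S$, then
$$\sum_{\alpha\in S}|x(\alpha)|\leq W(S\setminus\{\beta\})+1/2\leq W(S)-1/2,$$
so the quotient is at most $1-1/(2k_0+2\varepsilon)$. Only finitely many sets remain,
so one of them satisfies (1). Let $k$ be its size. Compare $S$ with
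$S\setminus\{\alpha\}$ and with $S\cup\{\beta\}$. By (\ref{increment}) we get
$|x(\alpha)|\geq1+\frac78\varepsilon2^{-k}$ for $\alpha\in S$ and
$|x(\beta)|\leq1+\frac9{16}\varepsilon2^{-k}$ for $\beta\notin S$.
This gives (2) and (3).
\end{proof}

\section{Proof of the main result}

\noindent{\bf Theorem \ref{main}.} {\it
Suppose that $\kappa\leq 2^\cc$ is an infinite cardinal and $\varepsilon>0$.
Then there is a norm $\|\ \|$ on $c_0(\kappa)$ such that
$\|x\|\leq\|x\|_\infty\leq(1+\varepsilon)\|x\|$ for every $x$, and
$(c_0(\kappa),\|\ \|)$ has no uncountable equilateral set.}

\begin{proof}
Take $\Gamma\subseteq\{0,1\}^\cc$ of cardinality $\kappa$ and the norm on $c_0(\Gamma)$
from Section 2. Suppose that $\{y_\xi:\xi<\omega_1\}$ is equilateral. We may assume
that the common distance is $1$.

Apply the $\Delta$-system lemma to the finite sets $\{\alpha:|y_\xi(\alpha)|>1/4\}$.
After passing to an uncountable subfamily, they have the form $R\cup F_\xi$, where the
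sets $F_\xi=\{\alpha_\xi^1,\dots,\alpha_\xi^N\}$ have $N$ elements each and are
disjoint from $R$ and from each other. Put $a_\xi^i=|y_\xi(\alpha_\xi^i)|$ and
$g=\varepsilon2^{-2N-2}$. Thinning out again, we may assume that for all $\xi<\eta$:
\begin{enumerate}[(a)]
\item $|y_\xi(\alpha)-y_\eta(\alpha)|<1$ for $\alpha\in R$;
\item $|a_\xi^i-a_\eta^i|<g/2$ for $1\leq i\leq N$;
\item $y_\xi$ vanishes on $F_\eta$.
\end{enumerate}
For (c) we use the fact that each $y_\xi$ has countable support. By (a), the
inequality $|y_\xi(\alpha)-y_\eta(\alpha)|>1$ is possible only for
$\alpha\in F_\xi\cup F_\eta$. In particular $N\geq1$, by Lemma \ref{norming}(2).

Below, $I$ ranges over the nonempty subsets of $\{1,\dots,N\}$. Define
$$F_\xi^I=\{\alpha_\xi^i:i\in I\},\qquad
\lambda_\xi^I=\frac1{\theta_{2|I|}}\Big(\sum_{i\in I}a_\xi^i-\frac{w_{2|I|}}2\Big)-c(F_\xi^I),$$
and for $\xi<\eta$ define
$$D(\xi,\eta)=\min_I\big|c(F_\xi^I,F_\eta^I)-\lambda_\xi^I-\lambda_\eta^I\big|.$$

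\begin{claim}\label{small}
If $(\zeta_m)_{m\in\N}$ is an injective sequence of ordinals below $\eta<\omega_1$,
then $\lim_mD(\zeta_m,\eta)=0$.
\end{claim}
\noindent{\it Proof of the Claim.}
For $\xi<\eta$ put $t(\xi)=\sum_{\alpha\in F_\xi}|y_\eta(\alpha)|$. The sets $F_\xi$ are
pairwise disjoint and $y_\eta\in c_0(\Gamma)$, so $t(\zeta_m)\rightarrow0$.
It is therefore enough to prove that $D(\xi,\eta)\leq t(\xi)/\theta_{2N}$ whenever
$t(\xi)<g/2$.

Let $S$ be given by Lemma \ref{norming} for $x=y_\eta-y_\xi$. We know that
$S\subseteq F_\xi\cup F_\eta$, so $|S|\leq2N$. By (c) we have
$|x(\alpha_\eta^i)|=a_\eta^i$, and clearly
$$\sum_{i=1}^N\big||x(\alpha_\xi^i)|-a_\xi^i\big|\leq t(\xi).$$
So by (b) the numbers $|x(\alpha_\xi^i)|$ and $|x(\alpha_\eta^i)|$ differ by less
than $g$. By Lemma \ref{norming}(3), the set $S$ contains both or neither of
$\alpha_\xi^i$ and $\alpha_\eta^i$. Thus $S=F_\xi^I\cup F_\eta^I$ for some $I$, and
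Lemma \ref{norming}(1) gives
$$\Big|\sum_{i\in I}(a_\xi^i+a_\eta^i)-w_{2|I|}
-\theta_{2|I|}\big(c(F_\xi^I)+c(F_\eta^I)+c(F_\xi^I,F_\eta^I)\big)\Big|\leq t(\xi).$$
Dividing by $\theta_{2|I|}\geq\theta_{2N}$ proves the Claim.

\begin{claim}\label{zero}
For every uncountable $A\subseteq\omega_1$ there are $\xi\in A$ and an uncountable
$B\subseteq A$ such that $\xi<\eta$ and $D(\xi,\eta)=0$ for all $\eta\in B$.
\end{claim}
\noindent{\it Proof of the Claim.}
Apply Lemma \ref{rectangle} successively to $(\alpha_\xi^i)$ and $(\alpha_\eta^j)$ for
all pairs $(i,j)$. We obtain uncountable $A',B'\subseteq A$ and real functions
$p^I,q^I$ such that
$$c(F_\xi^I,F_\eta^I)=p^I(\xi)+q^I(\eta)\quad
\hbox{for all $I$ and all $\xi\in A'$, $\eta\in B'$ with $\xi<\eta$.}$$
Let $v(\xi)=(p^I(\xi)-\lambda_\xi^I)_I\in\R^{2^N-1}$ for $\xi\in A'$.
For each $U$ from a countable base of $\R^{2^N-1}$ let $A_U$ be $v^{-1}[U]$ if this set
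is finite, and a countably infinite subset of it otherwise. Take $\xi\in A'$ above all
the sets $A_U$. Then $A_U$ is infinite whenever $v(\xi)\in U$. So there is an injective
sequence $(\zeta_m)$ in $A'$ below $\xi$ with $v(\zeta_m)\rightarrow v(\xi)$.
For $\eta\in B'$ above $\xi$, Claim \ref{small} now gives
$D(\xi,\eta)=\lim_mD(\zeta_m,\eta)=0$. This proves the Claim.

\medskip

Iterating Claim \ref{zero} we find $\xi_0<\xi_1<\cdots$ such that $D(\xi_m,\xi_n)=0$
for all $m<n$. By Ramsey's theorem we may assume that the minimum defining
$D(\xi_m,\xi_n)$ is always attained at the same $I$. Then
$c(F^I_{\xi_m},F^I_{\xi_n})=\lambda^I_{\xi_m}+\lambda^I_{\xi_n}$ for all $m\neq n$,
which contradicts Lemma \ref{additive}.
\end{proof}

\section{Infinite equilateral sets in spaces of density bigger than continuum}

We show that a large space with no infinite equilateral set must have a very flat
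norm at certain points (Proposition \ref{flat}). Then we check that each hypothesis
of Theorem \ref{infinite} excludes this. The points come from the usual proof of the
Erd\H{o}s--Rado theorem, which gives the following.

\begin{lemma}\label{copies}
Suppose that $E$ is a separable Banach space, $\J$ is a family of more than $\cc$ bounded
operators from $E$ into $\X$, and $\Y_0\subseteq\X$ is a closed separable subspace.
Then there are pairwise distinct $J\in\J$ and $J_\xi\in\J$, for $\xi<\omega_1$, such that
$$\|J_\xi e+v\|=\|Je+v\|\quad\hbox{for all $e\in E$ and $v\in\Y_\xi$,}$$
where $\Y_\xi$ is the closed span of $\Y_0$ and the ranges of $J_\zeta$ for $\zeta<\xi$.
\end{lemma}
\begin{proof}
For a countable $\A\subseteq\J$ let $\Y_\A$ be the closed span of $\Y_0$ and the ranges
of the members of $\A$. By the type of $J\in\J$ over $\A$ we mean the function
$(e,v)\mapsto\|Je+v\|$ on $E\times\Y_\A$. It is a continuous function on a separable
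space, so there are at most $\cc$ types over $\A$. Since $\cc^\omega=\cc$, closing off
in $\omega_1$ steps gives $\M\subseteq\J$ of size at most $\cc$ with this property:
if $\A\subseteq\M$ is countable, then every element of $\J\setminus\A$ has the same type
over $\A$ as some element of $\M\setminus\A$. Fix $J\in\J\setminus\M$. Recursively choose
a new $J_\xi\in\M$ with the same type as $J$ over $\{J_\zeta:\zeta<\xi\}$.
\end{proof}

By a {\it system of copies} of $z\in\X$ we mean vectors $z_\xi\neq z$ and an increasing
chain of closed separable subspaces $\Y_\xi$, for $\xi<\omega_1$, such that
$z_\xi\in\Y_{\xi+1}$ and
\begin{equation}\label{copy}
\|z_\xi+v\|=\|z+v\|\quad\hbox{for all }v\in\Y_\xi.
\end{equation}
Given such a system we always write
$$\Y=\bigcup_{\xi<\omega_1}\Y_\xi,\qquad x_\xi=z-z_\xi,\qquad r_\xi=\|x_\xi\|.$$
The subspace $\Y$ is closed, and each of its separable subsets lies in some $\Y_\xi$.
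By (\ref{copy}) we have $0<r_\xi\leq2\|z\|$, and $\|z_\eta-z_\xi\|=r_\xi$ for $\xi<\eta$.
Consequently:
$$\hbox{if $\X$ has no infinite equilateral set, then $\xi\mapsto r_\xi$ is finite-to-one.}
\leqno(*)$$

Call a compact metric space $C$ {\it large} if there are continuous
$f_n:C\rightarrow\R$, for $n\geq0$, such that any continuous functions $g_n$
with $|g_n-f_n|\leq1$ have a common zero. This is a convenient form of strong
infinite dimensionality. The Hilbert cube $[-1,1]^\N$ is large: take $f_n(t)=t_n$ and
apply Schauder's theorem to the map $t\mapsto(t_n-g_n(t))_n$. The next lemma is a weak
form of Sklyarenko's theorem on infinite dimensional Cantor manifolds
(\cite{sklyarenko}). We include a proof.

\begin{lemma}\label{large}
Every large $C$ contains distinct points $p,q$ such that $h^{-1}(0)$ is large for every
continuous $h:C\rightarrow\R$ with $h(p)h(q)<0$.
\end{lemma}
\begin{proof}
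Let $(f_n)$ witness that $C$ is large. The compact sets $P=\{f_0\leq-1\}$ and
$Q=\{f_0\geq1\}$ are nonempty, since $f_0+1$ and $f_0-1$ have zeros. Suppose that the
lemma fails. Then for all $p\in P$ and $q\in Q$ there is a continuous $h_{pq}$ with
$h_{pq}(p)<0<h_{pq}(q)$ whose zero set is not large. By compactness, some finite minimum
$h$ of finite maxima of these functions is negative on $P$ and positive on $Q$.
Thus $h^{-1}(0)$ is covered by compact sets $C_1,\dots,C_m$ which are not large.

Put $g_0=\max(f_0-1,\min(h,f_0+1))$. Then $|g_0-f_0|\leq1$, and the signs of $h$ on $P$
and $Q$ show that every zero of $g_0$ is a zero of $h$. Split the positive integers
into infinite sets $I_1,\dots,I_m$. As $C_j$ is not large, there are continuous $g_n$
on $C_j$, for $n\in I_j$, with $|g_n-f_n|\leq1$ and with no common zero in $C_j$.
By Tietze's theorem they extend to $C$ with the same bound. Now the functions $g_n$,
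for $n\geq0$, have no common zero in $C$, a contradiction.
\end{proof}

The last part of the next proof uses a fixed point argument in the spirit of \cite{mv}.

\begin{proposition}\label{flat}
Suppose that $\X$ has no infinite equilateral set, that a system of copies in $\X$ is
given, and that $r>0$. Then there are a closed subspace $\Z$ of finite codimension in $\Y$
and $\delta>0$ such that all but countably many $\xi$ with $r_\xi\leq r$ satisfy
\begin{equation}\label{flatness}
\|x_\xi+w\|\leq r\quad\hbox{for every }w\in\delta B_\Z.
\end{equation}
\end{proposition}
\begin{proof}
By $(*)$ it is enough to consider $\xi$ in $A=\{\xi:r_\xi<r\}$, and we may assume that
$A$ is uncountable. Define
$$F=\{u\in\Y:\ \|x_\xi+u\|\leq r\hbox{ and }\|x_\xi-u\|\leq r
\hbox{ for all but countably many }\xi\in A\}.$$
This set is closed, bounded, convex and symmetric, and it contains $0$.

\begin{claim}\label{interior}
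There is a compact convex symmetric $K\subseteq\Y$ such that $F+K$ has nonempty
interior in $\Y$.
\end{claim}
\noindent{\it Proof of the Claim.}
Suppose not. Consider the Banach space of absolutely summable sequences $(u_i)$ in $\Y$.
Let $O_{k,N}$ consist of those sequences for which $\sum_it_iu_i\notin F$ whenever
$t\in[-2,2]^\N$ and $|t_k|\geq1/N$. By compactness $O_{k,N}$ is open.
It is also dense. Indeed, given $(u_i)$, let $K=\{\sum_it_iu_i:t\in[-2,2]^\N\}$.
There are arbitrarily small $w\in\Y\setminus N(F+K)$, and replacing $u_k$ by $u_k+w$
produces an element of $O_{k,N}$.

By Baire's theorem some $(u_i)$ belongs to all the sets $O_{k,N}$. Then
$C_0=\{\sum_it_iu_i:t\in[-1,1]^\N\}$ is homeomorphic to the Hilbert cube, and
$v-v'\notin F$ for any distinct $v,v'\in C_0$.

We construct large compact sets $C_0\supseteq C_1\supseteq\cdots$ and vectors $y_n\in\Y$.
Given $C_n$, let $v_n,v_n'\in C_n$ be the points provided by Lemma \ref{large}.
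Their difference is not in $F$. So, exchanging them if necessary, we have
$\|x_\xi+v_n'-v_n\|>r$ for uncountably many $\xi\in A$. Choose such an index $\xi_n$ for
which $\Y_{\xi_n}$ contains $C_0$ and $y_0,\dots,y_{n-1}$. Put
$$y_n=z_{\xi_n}+v_n,\qquad C_{n+1}=\{v\in C_n:\|z+v-y_n\|=r\}.$$
The function $v\mapsto\|z+v-y_n\|-r$ is negative at $v_n$ and positive at $v_n'$,
so $C_{n+1}$ is large. For $k<n$ we have $v_n\in C_{k+1}$, and (\ref{copy}) gives
$$\|y_n-y_k\|=\|z+v_n-y_k\|=r.$$
So we have found an infinite equilateral set. This contradiction proves the Claim.

\medskip

Let $\Z$ be the linear span of $F$. We check that $\Z$ is closed, has finite codimension
in $\Y$, and satisfies $\rho B_\Z\subseteq F$ for some $\rho>0$.
By Claim \ref{interior} there is $\sigma>0$ with $\sigma B_\Y\subseteq F+K$.
So $\sigma B_\Y\subseteq F+H+\frac\sigma2B_\Y$ for some finite $H\subseteq\Y$. Iterating
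this inclusion gives $\sigma B_\Y\subseteq2F+\operatorname{span}H$. Hence $\Z$ has a finite
dimensional algebraic complement $\V$ in $\Y$. The multiples of the closed convex
symmetric set $F+B_\V$ cover $\Y$, so by Baire's theorem this set contains $\rho B_\Y$ for
some $\rho>0$. It follows that $\rho B_\Z\subseteq F$. It also follows that the projection
onto $\V$ along $\Z$ is bounded, so $\Z$ is closed.

Suppose now that no $\delta$ works for this $\Z$. Then for every $\delta>0$ there are
uncountably many $\xi\in A$ such that $\|x_\xi+w\|>r$ for some $w\in\delta B_\Z$.
For $k\geq0$ we recursively choose $\xi_k\in A$, $w_k\in\Z$ and $\gamma_k>0$ so that,
with $U_k=\{\sum_{i<k}s_iw_i:|s_i|\leq1\}$:
\begin{enumerate}[(a)]
\item $z_{\xi_i},w_i\in\Y_{\xi_k}$ for $i<k$;
\item $\|x_{\xi_k}+2u\|\leq r$ for $u\in U_k$;
\item $\|w_k\|\leq2^{-k-1}\min\{\rho/2,\gamma_0,\dots,\gamma_{k-1}\}$;
\item $\|x_{\xi_k}+w_k/2\|\geq r+\gamma_k$ and $r_{\xi_k}\leq r-4\gamma_k$.
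\end{enumerate}
This is possible. By (c) at the earlier steps, $2U_k$ is the convex hull of a finite
subset of $F$. So (a) and (b) exclude only countably many candidates for $\xi_k$, and
our supposition provides $\xi_k$, $w_k$ and then $\gamma_k$.

By (b) and (d), every $u\in U_k$ satisfies
\begin{align*}
\|x_{\xi_k}+u\|&\leq\tfrac12\|x_{\xi_k}\|+\tfrac12\|x_{\xi_k}+2u\|\leq r-2\gamma_k,\\
\|x_{\xi_k}+u+w_k\|&\geq2\|x_{\xi_k}+w_k/2\|-\|x_{\xi_k}-u\|\geq r+2\gamma_k.
\end{align*}
We construct an $r$-equilateral sequence of the form
$y_n=z_{\xi_n}+\sum_{i<n}t_{in}w_i$ with $t_{in}\in[0,1]$. Suppose that $y_k$ is defined
for $k<n$. For $t\in[0,1]^n$ and $k<n$, (a) and (\ref{copy}) give
$$\Big\|z_{\xi_n}+\sum_{i<n}t_iw_i-y_k\Big\|=
\Big\|x_{\xi_k}+\sum_{i<k}(t_i-t_{ik})w_i+t_kw_k+\sum_{k<i<n}t_iw_i\Big\|.$$
The first sum on the right belongs to $U_k$, and the second has norm at most $\gamma_k$
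by (c). So this distance is less than $r$ if $t_k=0$ and is bigger than $r$ if $t_k=1$.
The Poincar\'e--Miranda theorem gives $t$ for which all $n$ distances equal $r$,
and this defines $y_n$. Again $\X$ has an infinite equilateral set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that $\X$ has no infinite equilateral set. Whenever Proposition \ref{flat}
is applied, $P$ denotes a bounded finite rank projection on $\Y$ with kernel $\Z$.

\medskip
\noindent{\it Case} (1).
Fix an infinite dimensional closed separable $\Y_0\subseteq\X$. Lemma \ref{copies}
for $E=\R$ gives a system of copies starting with $\Y_0$. Let $D$ be a countable dense
subset of $\Y_0$ and put $g_\xi=(\|x_\xi+u\|)_{u\in D}\in\R^D$.

There is $\zeta$ such that every neighbourhood of $g_\zeta$ contains $g_\xi$ for
uncountably many $\xi$ with $r_\xi\leq r_\zeta$. To see this, let $U$ belong to a countable
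base of $\R^D$. Let $B_U$ be the set of those $\zeta$ with $g_\zeta\in U$ for which
$$S_\zeta=\{\xi:g_\xi\in U,\ r_\xi\leq r_\zeta\}$$
is countable. Choose countably many $\zeta_n\in B_U$ such that the reals $r_{\zeta_n}$ are
cofinal in $\{r_\zeta:\zeta\in B_U\}$. Then $B_U\subseteq\bigcup_nS_{\zeta_n}$, so $B_U$ is
countable. Any $\zeta$ outside all the sets $B_U$ is as required.

Apply Proposition \ref{flat} with $r=r_\zeta$. By the choice of $\zeta$ and the density of
$D$, (\ref{flatness}) implies that $\|x_\zeta+w\|\leq r$ for all
$w\in\delta B_{\Z\cap\Y_0}$. Since this holds for both $w$ and $-w$, and $\|x_\zeta\|=r$,
we have equality. As $\Z\cap\Y_0$ is infinite dimensional, this contradicts (1).

\medskip
\noindent{\it Case} (2).
Take any system of copies. Let $r>0$ be the least real such that $r_\xi\leq r$ for all
but countably many $\xi$. By $(*)$ there is $r'<r$ such that $r_\xi\leq r'$ for uncountably
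many $\xi$. Apply Proposition \ref{flat} to $r$, and put $t=\delta/(r+1)$.

Let $0<\varepsilon<1$. There is an uncountable $B\subseteq\omega_1$ such that all
$\xi,\eta\in B$ satisfy (\ref{flatness}), $r-\varepsilon<r_\xi\leq r$ and
$\|P(z_\xi-z_\eta)\|\leq\varepsilon$. By property (C) there is
$$y\in\bigcap_{\zeta<\omega_1}\overline{\operatorname{conv}}\{z_\eta:\eta\in B,\ \eta>\zeta\}
\subseteq\Y.$$
For every $\xi<\omega_1$ we have $\|z_\xi-y\|\leq r_\xi$, because
$\|z_\xi-z_\eta\|=r_\xi$ for $\eta>\xi$. Taking $\xi$ with $y\in\Y_\xi$ and $r_\xi\leq r'$,
we get $\|z-y\|\leq r'$ from (\ref{copy}).

Now let $\xi\in B$. Then $\|P(z_\xi-y)\|\leq\varepsilon$, so the vector
$w=-t(z_\xi-y)+tP(z_\xi-y)$ belongs to $\delta B_\Z$. By (\ref{flatness}),
$$r+t\varepsilon\geq\|x_\xi-t(z_\xi-y)\|=\|(1+t)x_\xi-t(z-y)\|\geq(1+t)(r-\varepsilon)-tr'.$$
Thus $t(r-r')\leq(1+2t)\varepsilon$, which is false for small $\varepsilon$.

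\medskip
\noindent{\it Case} (3).
We begin with James's blocking argument (\cite{james}). Let $(b_\alpha)_{\alpha<\cc^+}$ in
$\X$ be equivalent to the unit vector basis of $\ell_1(\cc^+)$. Let $m_\beta$ be the infimum
of $\|\sum a_\alpha b_\alpha\|$ over finite sums with $\sum|a_\alpha|=1$ and all indices at
least $\beta$. The function $\beta\mapsto m_\beta$ is nondecreasing on $\cc^+$, so it is
eventually equal to some $m>0$. Beyond that point choose $\cc^+$ disjointly supported sums
of this kind with norms at most $1.1m$, and divide them by $m$. Splitting them into
countably infinite groups, we obtain a family $\J$ of $\cc^+$ operators from $\ell_1$ into
$\X$, of norm at most $1.1$, such that $\|Je-J'e\|\geq2\|e\|_1$ for distinct $J,J'\in\J$.

Apply Lemma \ref{copies} to $\J$ and put $R_\xi(e)=\|Je-J_\xi e\|$. These are norms on
$\ell_1$ with
$$2\|e\|_1\leq R_\xi(e)\leq2.2\|e\|_1.$$
Let $(u_i)_{i\geq1}$ be the unit vector basis of $\ell_1$. Let $\rho_N(\xi,\zeta)$ be the
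maximum of $|R_\xi-R_\zeta|$ on the unit ball of the span of $u_1,\dots,u_N$. Call $\xi$
typical if for all $N$ and all $\tau>0$ uncountably many $\zeta$ satisfy
$\rho_N(\xi,\zeta)<\tau$. The pseudometrics $\rho_N$ are separable, so all but countably
many $\xi$ are typical. Note that finitely many strict inequalities of the form
$R_\xi(e)<a$ or $R_\xi(e)>a$ which hold for one typical $\xi$ hold for uncountably
many $\xi$.

We choose finite sets $K_1\subseteq K_2\subseteq\cdots$ of typical ordinals and integers
$N_1<N_2<\cdots$. Let $K_1$ be a singleton. Given $K_n$, take $N_n$ so big that every
colouring of the pairs from $\{n+1,\dots,N_n\}$ with $|K_n|$ colours has a monochromatic
set of size $n$. Then form $K_{n+1}$ by adding, for each $\xi\in K_n$, one new typical
$\xi'$ with $\rho_{N_n}(\xi,\xi')<2^{-n}$. Let $K=\bigcup_nK_n$. Each element of $K$ is within
$\rho_{N_n}$-distance $2\cdot2^{-n}$ of $K_n$, and so within $3\cdot2^{-n}$ of
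$K_{n+1}\setminus K_n$.

Put $G=\sup_{\xi\in K}R_\xi$. The function $G-2\|\ \|_1$ is continuous and nonnegative, and
its value at $u_1$ is at most $0.2$. Ekeland's principle gives $e\in\ell_1$ with
$\|e-u_1\|_1\leq1/2$ such that
\begin{equation}\label{ekeland}
G(e+d)\geq G(e)+2(\|e+d\|_1-\|e\|_1)-0.4\|d\|_1\quad\hbox{for all }d\in\ell_1.
\end{equation}
Put $r=G(e)>0$. The vectors $z_\xi=J_\xi e$ form a system of copies of $z=Je$, and
$r_\xi=R_\xi(e)$. Define
$$\tau_n=2^{-n}+\sum_{i>n}|e(i)|,\qquad \lambda_n=\sqrt{\tau_n},\qquad d_{ij}=(u_i-u_j)/2.$$

\begin{claim}\label{witness}
For all sufficiently large $n$ there are an $n$-element set $H_n\subseteq\N$ and
uncountably many $\xi$ such that $r_\xi<r$ and
$$R_\xi(e+\lambda_nd_{ij})>r+1.5\lambda_n\quad\hbox{for all $i<j$ in $H_n$.}$$
\end{claim}
\noindent{\it Proof of the Claim.}
Take $n$ with $\lambda_n<1/200$, and let $n<i<j\leq N_n$. We have
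$\|e+\lambda_nd_{ij}\|_1\geq\|e\|_1+\lambda_n-2\tau_n$. So by (\ref{ekeland}) some
$\zeta\in K$ satisfies
$$R_\zeta(e+\lambda_nd_{ij})\geq r+1.6\lambda_n-5\tau_n.$$
Take $\xi\in K_{n+1}\setminus K_n$ with $\rho_{N_n}(\zeta,\xi)\leq3\tau_n$. The vector
$e+\lambda_nd_{ij}$ lies within $\tau_n$ of a vector of norm at most $3$ in the span of
$u_1,\dots,u_{N_n}$. So $R_\zeta$ and $R_\xi$ differ on it by at most $9\tau_n+4.4\tau_n$, and
$$R_\xi(e+\lambda_nd_{ij})\geq r+1.6\lambda_n-20\tau_n>r+1.5\lambda_n.$$
Colour the pair $\{i,j\}$ by this $\xi$. By the choice of $N_n$ there is a monochromatic
set $H_n$ of size $n$. Let $\xi_n\in K_{n+1}\setminus K_n$ be its colour.
The ordinals $\xi_n$ are distinct and $r_{\xi_n}\leq G(e)=r$. So by $(*)$ we have
$r_{\xi_n}<r$ for all large $n$. Since $\xi_n$ is typical, the Claim follows.

\medskip

Apply Proposition \ref{flat} to $r$ and put $s=\delta/2$. The vectors $PJ_\xi u_i$ lie in a
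fixed bounded subset of a finite dimensional space. So we can fix $n$ as in Claim
\ref{witness} such that $\lambda_n\leq s$ and, for every $\xi$, some $i<j$ in $H_n$ satisfy
$\|PJ_\xi d_{ij}\|<0.4$. Choose $\xi$ as in Claim \ref{witness} which also satisfies
(\ref{flatness}), and let $d=d_{ij}$ for such a pair. Then
$$\|x_\xi-\lambda_nJ_\xi d\|\geq R_\xi(e+\lambda_nd)-\lambda_n\|Jd\|>r+0.4\lambda_n.$$
As $\|x_\xi\|<r$ and $s\geq\lambda_n$, convexity gives $\|x_\xi-sJ_\xi d\|>r+0.4s$.
The vector $w=-sJ_\xi d+sPJ_\xi d$ belongs to $\Z$ and has norm at most $1.5s<\delta$.
But $\|x_\xi+w\|>r$, which contradicts (\ref{flatness}).
\end{proof}

\begin{remark}
The word ``uncountable'' cannot be replaced by ``infinite'' in Theorem \ref{main},
because all renormings of $c_0(\kappa)$ have infinite equilateral sets by \cite{mv}.
\end{remark}

\begin{remark}\label{remaining}
Suppose that a Banach space of density bigger than $\cc$ has no infinite equilateral set.
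Then its density is at most $2^\cc$, and it contains neither $c_0$ nor $\ell_1(\cc^+)$.
Each of its subspaces of density bigger than $\cc$ fails property (C) and has an infinite
dimensional convex set in its unit sphere. Moreover, every system of copies in it satisfies
the conclusion of Proposition \ref{flat}. We do not know if such a space exists.
\end{remark}

\end{document}
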